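# Discrimination in Selection Problems with Strategic Candidates at Every Reward Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emelianov, Gast and Loiseau (EC 2022) model selection with strategic candidates as a contest between two groups that differ in evaluation noise and in cost of effort. For Gaussian noise and quadratic costs, they identify the underrepresented group when the reward is small and when it tends to infinity. They explore the rewards in between by simulation.

In this paper, we identify the underrepresented group for every reward. The high-noise group is underrepresented below a cutoff selection size and overrepresented above it, and we give a formula for the cutoff. This holds for any number of groups, any common power cost, and a class of noise densities that includes all positive continuous unimodal ones with mode zero. Under a Lipschitz assumption, this class cannot be enlarged. In the Gaussian model, we then count how often discrimination changes direction as the reward grows. It does so at most once if the high-noise group has no cost disadvantage, and at most four times otherwise. Four reversals do occur. Finally, we extend the large-reward theorem to general score noise and group-dependent cost exponents, and we find the cost gap at which cost overtakes noise.

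## 1 Introduction

Colleges and employers fill a fixed number of places using noisy evaluations, and the noise often differs across demographic groups. Candidates decide how hard to prepare in view of what is at stake. The representation of a group therefore depends on both the selectivity of the process and the value of being selected.

Emelianov, Gast and Loiseau [6] capture this in a game where a fraction $\alpha$ of the candidates receives a reward $S$. Their main result on discrimination [6, Theorem 3] concerns $S\to\infty$: the group with the higher cost is underrepresented, and with equal costs the low-noise group is. For small $S$ and small $\alpha$, they find that the high-noise group is underrepresented [6, Theorem 6]. Between these regimes, payoffs are not concave, best responses jump, and equilibria may be mixed. We ask: *which group is underrepresented at a given reward, and how often can the answer change as the reward grows?*

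**Overview of our results.**

- **There is a cutoff at every reward** (Theorem 2). The high-noise group is underrepresented below a cutoff value of $\alpha$ and overrepresented above it. Our condition on the noise is also necessary, subject to a Lipschitz assumption (Proposition 1).
- **The maximal number of reversals is four** (Theorem 3). In the model of [6], if the high-noise group has no cost disadvantage, there is exactly one reversal for $\alpha<1/2$ and none for $\alpha\ge1/2$. Otherwise there are at most four, and this bound is attained.
- **Large rewards sort the groups lexicographically** (Theorem 4): first by cost exponent, then by cost coefficient, then by noise. This proves, for noise added to the score, the orderings conjectured in [6, Section 7].
- **We locate the transitions** (Proposition 2). The single reversal occurs at a reward of order $\log(1/\alpha)$. Cost overtakes noise at a relative cost gap of order $\sqrt{\log S/S}$. We obtain both constants.

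**Implications of our results.** One cannot predict intermediate rewards from the two extreme regimes. Both regimes may indicate that the high-noise group is underrepresented, while it is overrepresented on two separate ranges of rewards in between. Selectivity behaves more simply, since raising $\alpha$ reverses discrimination exactly once.

**Outline.** Section 2 reviews related work and Section 3 defines the game. Section 4 proves the cutoff theorem and Section 5 counts reversals. Section 6 contains the asymptotic results, and Section 7 concludes. Proofs not given in the text are in Appendix A.

## 2 Related work

**Statistical discrimination.** Group-dependent noise goes back to Phelps [13], and Lundberg and Startz [9] add a choice of effort. Its effect on selection with non-strategic candidates is studied in [5, 7]. Si and Zhou [14] show, in a signaling model, that a principal may prefer a group with noisier signals.

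**Selection with strategic candidates.** The closest work is [6]. From it we take the game, the dropout threshold, and the computation of the cutoff from first-order conditions, which is carried out there for small rewards. That computation can give the wrong cutoff once best responses jump, and our contribution is the global analysis that replaces it. Celis et al. [4] study groups that value selection differently, with linear costs and no evaluation noise. To our knowledge, the intermediate rewards of [6] have not been characterized before.

**Large contests.** Noisy contests originate with Lazear and Rosen [8]. Morgan, Tumlinson and Várdy [11] study a continuum version and show that accurate ranking makes contestants drop out. Azrieli and Chambers [2] axiomatize threshold contests and solve the case of identical agents with concave payoffs. Adda and Ottaviani [1] study how evaluation noise affects entry across fields, and Valvassori Bolgè [15] optimizes the allocation rule. The sorting by cost in Theorem 4 parallels the assortative outcome of noiseless large contests [12].

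**Techniques.** Lemmas 1 and 2 use the revealed-preference reasoning of monotone comparative statics [10]. Lemma 3 uses a comparison of Taylor coefficients in the style of Biernacki and Krzyż [3].

## 3 The model

### 3.1 Candidates and decision-maker

A unit mass of candidates is divided into finitely many groups $G$ of masses $p_G>0$. A candidate of group $G$ who chooses effort $m\ge0$ pays $c_G(m)=C_Gm^{d_G}/d_G$, where $C_G>0$ and $d_G>1$. The candidate's score is $m-\sigma_G\varepsilon$, where $\sigma_G>0$ and $\varepsilon$ has distribution function $F$. Throughout, $F$ has a continuous density $f>0$ on $\mathbb R$. The fraction $\alpha\in(0,1)$ with the highest scores receives the reward $S>0$.

The *Gaussian model* is the model of [6]. It has two groups $H$ and $L$, exponents $d_H=d_L=2$, and standard normal $F=\Phi$, $f=\phi$. There, the score is the posterior expected quality, and $\sigma_G=\eta^2/\sqrt{\eta^2+\hat\sigma_G^2}$, where $\eta^2$ is the variance of quality and $\hat\sigma_G^2$ that of the measurement. Thus **the high-noise group $H$ has the smaller score dispersion**, $\sigma_H<\sigma_L$. We keep this convention for any pair of groups named $H$ and $L$.

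### 3.2 The population game

Against a selection threshold $\theta$, effort $m$ yields
$$u_G(m;\theta)=S\,F\!\left(\frac{m-\theta}{\sigma_G}\right)-c_G(m).$$
An *equilibrium* consists of a threshold and, for each group, a distribution over best responses, such that the selection rates $\bar x_G$ satisfy $\sum_Gp_G\bar x_G=\alpha$. We write $\bar m_G$ for the average effort. With two groups, we call $H$ *underrepresented* if $\bar x_H<\bar x_L$ in every equilibrium, and likewise for $L$.

We describe a strategy by its *margin* $z=(m-\theta)/\sigma_G$, and set
$$U_G(z;\theta)=S\,F(z)-c_G\big((\theta+\sigma_Gz)_+\big),\qquad z\in\mathbb R.$$
The derivative $\partial_zU_G$ has the sign of $v_G(z)-\theta$, where
$$v_G(z)=a_Gf(z)^{1/(d_G-1)}-\sigma_Gz,\qquad a_G=\left(\frac{S}{C_G\sigma_G}\right)^{1/(d_G-1)}.\tag{1}$$
This derivative is positive wherever $\theta+\sigma_Gz\le0$. Hence the set $Z_G(\theta)$ of maximizers of $U_G$ is exactly the set of best-response margins.

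Zero effort has a positive payoff, so best-response efforts lie in $(0,M_G]$, where $M_G=(d_GS/C_G)^{1/d_G}$. By the maximum theorem, $Z_G$ is nonempty, compact-valued and upper hemicontinuous. The selection rates attainable by mixed best responses form the interval
$$X_G(\theta)=\big[F(\min Z_G(\theta)),\,F(\max Z_G(\theta))\big].$$

### 3.3 Existence and uniqueness of the equilibrium threshold

**Lemma 1 (Monotone margins).** *If $\theta<\theta'$, $z\in Z_G(\theta)$ and $z'\in Z_G(\theta')$, then $z>z'$.*

*Proof.* We have $z\ne z'$ because $v_G(z)=\theta$ and $v_G(z')=\theta'$. If $z<z'$, strict convexity of the cost gives
$$U_G(z';\theta)-U_G(z;\theta)>U_G(z';\theta')-U_G(z;\theta')\ge0,$$
which contradicts $z\in Z_G(\theta)$. ∎

**Theorem 1 (Equilibrium threshold).**

1. *Equilibria exist and all have the same threshold $\theta^{\rm un}$. Their rate vectors are exactly those with $\bar x_G\in X_G(\theta^{\rm un})$ and $\sum_Gp_G\bar x_G=\alpha$.*
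2. *For each group, there is a unique $\theta^{\rm dp}_G(\alpha)$ such that $\alpha\in X_G(\theta_G^{\rm dp}(\alpha))$. It is the group's threshold under demographic parity.*
3. *With two groups, $H$ is underrepresented if and only if $\theta^{\rm dp}_H(\alpha)<\theta^{\rm dp}_L(\alpha)$, and symmetrically for $L$.*

*Proof.* Let $X=\sum_Gp_GX_G$. Since efforts are bounded, $X(\theta)$ tends to $\{1\}$ as $\theta\to-\infty$ and to $\{0\}$ as $\theta\to\infty$. The sets $\{\theta:\max X(\theta)\ge\alpha\}$ and $\{\theta:\min X(\theta)\le\alpha\}$ are closed, nonempty, and cover $\mathbb R$, so they intersect. Thus $\alpha\in X(\theta)$ for some $\theta$, which is unique by Lemma 1. This proves part 1. Part 2 is the case of a single group.

For part 3, an equilibrium with $\bar x_H\ge\bar x_L$ has $\bar x_H\ge\alpha\ge\bar x_L$. Lemma 1 then gives $\theta^{\rm dp}_H\ge\theta^{\rm un}\ge\theta^{\rm dp}_L$. So $\theta^{\rm dp}_H<\theta^{\rm dp}_L$ implies that $H$ is underrepresented, and symmetrically for $L$. If the two thresholds are equal, there is an equilibrium with $\bar x_H=\bar x_L=\alpha$. ∎

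Theorem 1 of [6] states that the equilibrium itself is unique in the Gaussian model. This needs an exception when both groups have several best responses at $\theta^{\rm un}$. Proposition 2 shows that the exception occurs.

## 4 Equilibrium discrimination at every reward

In this section, $H$ and $L$ are any two groups with $\sigma_H<\sigma_L$ and a common exponent $d$. The other groups, if any, are unrestricted. Let $g=f^{1/(d-1)}$.

**Definition 1 (Regular noise).** The noise is *regular* if $z/g(z)$ is strictly increasing on $\mathbb R$.

Every unimodal density with mode $0$ is regular for every $d$. Examples are the normal, logistic, Laplace and Cauchy densities. No symmetry or moments are required.

Since $f$ is integrable, regularity implies that $z/g(z)$ maps $\mathbb R$ onto $\mathbb R$. We can therefore define $z_0$ by
$$\frac{z_0}{g(z_0)}=\frac{a_L-a_H}{\sigma_L-\sigma_H}.\tag{2}$$
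By (1), $v_H(z)-v_L(z)$ has the sign of $z-z_0$.

### 4.1 Properties of the best response

Although $z_0$ is defined from first-order conditions, it also orders the global maximizers.

**Lemma 2 (Comparison of best responses).** *Assume regular noise. For every $\theta$, $z\in Z_H(\theta)$ and $y\in Z_L(\theta)$,*
$$\operatorname{sgn}(z-y)=\operatorname{sgn}(z-z_0).$$

*Proof.* We omit $\theta$ from $U_G$. Since $\theta=v_H(z)$, the derivative $U_L'(z)$ has the sign of $v_L(z)-v_H(z)$, which is the sign of $z_0-z$.

*Case $\theta\le0$.* The quantity $v_L(r)-\theta$ is positive for $r\le0$. For $r>0$, it has the sign of $a_Lg(r)/r+|\theta|/r-\sigma_L$, which is strictly decreasing in $r$. Hence $U_L'$ is positive to the left of $y$ and negative to its right. So $U_L'(z)$ has the sign of $y-z$, as required.

*Case $\theta>0$.* Efforts are positive, so $y$ and $z$ both lie in $I=(-\theta/\sigma_H,\infty)$. Let $\Delta=U_L-U_H$, in which the reward terms cancel. On $I$, the derivative $\Delta'(r)$ has the sign of the affine function
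$$\frac{\theta+\sigma_Hr}{a_H}-\frac{\theta+\sigma_Lr}{a_L}.$$
This function is positive at the left end of $I$. Hence there is $r_0\in I\cup\{\infty\}$ such that, on $I$, $\Delta'$ is positive before $r_0$ and negative after it. Optimality of $y$ and $z$ gives
$$\Delta(y)\ge\Delta(z),\qquad \Delta'(z)=U_L'(z).$$

If $z>z_0$, then $\Delta'(z)<0$, so $\Delta$ strictly decreases on $[z,\infty)$ and $y\le z$. If $z<z_0$, then $\Delta'(z)>0$, so $\Delta$ strictly increases on $I\cap(-\infty,z]$ and $y\ge z$. In both cases $y\neq z$, because $U_L'(z)\ne0$. If $z=z_0$, then $z=r_0$ is the unique maximizer of $\Delta$ on $I$, so $y=z$. ∎

### 4.2 The cutoff

Define $\theta^*=\theta^{\rm dp}_H(F(z_0))$ and
$$[\alpha^-,\alpha^+]=(p_H+p_L)\,X_L(\theta^*)+\sum_{G\ne H,L}p_GX_G(\theta^*)\subset(0,1).\tag{3}$$
This interval is a single point unless a group other than $H$ has several best responses at $\theta^*$.

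**Theorem 2 (Discrimination for all rewards).** *Assume regular noise. For every $S>0$ and all cost coefficients:*

1. *If $\alpha<\alpha^-$, then $\bar x_H<\bar x_L$ in every equilibrium.*
2. *If $\alpha>\alpha^+$, then $\bar x_H>\bar x_L$ in every equilibrium.*
3. *If $\alpha^-\le\alpha\le\alpha^+$, then some equilibrium has $\bar x_H=\bar x_L$.*

*Proof.* By definition, $\min Z_H(\theta^*)\le z_0\le\max Z_H(\theta^*)$. By Lemma 1, all margins in $Z_H(\theta)$ exceed $z_0$ when $\theta<\theta^*$, and all are below $z_0$ when $\theta>\theta^*$. By Lemma 2, $X_H(\theta)$ lies strictly above $X_L(\theta)$ in the first case and strictly below it in the second. Applying Lemma 2 to the two extreme points of $Z_H(\theta^*)$ gives $X_L(\theta^*)\subseteq X_H(\theta^*)$.

Suppose an equilibrium has $\bar x_H\ge\bar x_L$. Then $\theta^{\rm un}\le\theta^*$, so $\bar x_G\ge\min X_G(\theta^*)$ for all $G$. In particular, $\bar x_H\ge\bar x_L\ge\min X_L(\theta^*)$. Summing with weights $p_G$ gives $\alpha\ge\alpha^-$. This proves part 1, and part 2 is symmetric.

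For part 3, decompose $\alpha$ according to (3) and give $H$ the same rate as $L$. This rate belongs to $X_H(\theta^*)$, so we obtain an equilibrium. ∎

With two groups, the cutoff is $X_L(\theta^*)$ and does not depend on the group sizes. It takes one of two forms.

- If $z_0\in Z_H(\theta^*)$, the cutoff is $F(z_0)$, by Lemma 2. In the Gaussian model, solving (2) recovers the Lambert-function formula of [6, Theorem 6].
- Otherwise, the best response of $H$ jumps over $z_0$ at $\theta^*$. The cutoff is then the selection rate of $L$ at the threshold where this jump occurs.

### 4.3 Necessity of regular noise

**Proposition 1 (Converse).** *Suppose that $g$ is Lipschitz and the noise is not regular. Then there is a two-group game with unique best responses at all thresholds, and sizes $\alpha<\alpha'$, such that $\bar x_H=\bar x_L$ at $\alpha$ and $\bar x_H\le\bar x_L$ at $\alpha'$.*

With unique best responses, the cutoff in Theorem 2 is a single point, so the conclusion of that theorem fails for this game.

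*Proof.* Let $\Lambda>0$ be a Lipschitz constant of $g$. Take $z<z'$ with $\xi:=z/g(z)\ge z'/g(z')$. Set $\sigma_H=1$ and $\sigma_L=1+\delta$, and choose the costs so that $a_H=1/(2\Lambda)$ and $a_L=a_H+\xi\delta$. For small $\delta>0$ we have $0<a_L<1/\Lambda$, so both $v_G$ are strictly decreasing. Best responses are therefore unique, and $\theta^{\rm dp}_G(F(r))=v_G(r)$. The difference $v_H(r)-v_L(r)=\delta\,(r-\xi g(r))$ is zero at $z$ and nonpositive at $z'$. Apply Theorem 1 with $\alpha=F(z)$ and $\alpha'=F(z')$. ∎

## 5 Effects of the reward on the selection

We now work in the Gaussian model and vary $S$, with all other parameters fixed.

### 5.1 The dropout threshold

Consider a normalized group with $C=\sigma=1$ and reward $s$, and let $s_0=1/\phi(1)$. For $s\le s_0$, best responses are unique. For $s>s_0$, they are unique except at one *dropout threshold* $t(s)$, where there are two optimal margins $z_1(s)<-1<z_2(s)$. This structure is from [6, Lemma 3], and we rederive it in Appendix A.1.

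The number of reversals is controlled by the elasticity of $t$, which we write as
$$\frac{s\,t'(s)}{t(s)}=\frac{w(s)}{1+w(s)}.$$

**Lemma 3 (Shape of the dropout threshold).** *The functions $t,z_1,z_2,w$ are analytic on $(s_0,\infty)$, and:*

1. *$z_1$ strictly decreases from $-1$ to $-\infty$, and $z_2$ strictly increases from $-1$ to $\infty$. Moreover, $t(s_0+)=2$ and $st'=t+(z_1+z_2)/2$.*
2. *$w>1$ and $\mathrm d\log w/\mathrm d\log s<1$.*
3. *$w$ tends to $1$ at both ends of $(s_0,\infty)$. It first strictly increases and then strictly decreases.*
4. *As $s\to\infty$, $t=\sqrt{2s}-\sqrt{\log s}+o(1)$ and $z_1=-t+o(1)$.*

### 5.2 Reversals of discrimination

The *number of reversals* is the largest $k$ for which there are rewards $S_0<\dots<S_k$ at which the two groups are alternately underrepresented.

**Theorem 3 (Number of reversals).** *Consider the Gaussian model.*

1. *Let $C_H\le C_L$. If $\alpha\ge1/2$, then $L$ is underrepresented for every $S$. If $\alpha<1/2$, there is $S^*(\alpha)\in(0,\infty)$ such that $H$ is underrepresented for $S<S^*(\alpha)$ and $L$ is underrepresented for $S>S^*(\alpha)$.*
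2. *If $C_H>C_L$, there are at most four reversals.*
3. *There are parameters with $C_H>C_L$ and $\alpha<1/2$ for which the underrepresented group is successively $H,L,H,L,H$.*

*Proof sketch.* By Theorem 1, it suffices to compare the two demographic parity thresholds. These are rescaled copies of one function of the reward, so their log-ratio is, up to a constant, a moving integral of its elasticity. By Lemma 3, this integral is monotone on each of at most four intervals. For suitable $\alpha$, the elasticity rises, jumps down, rises again and falls, which produces four reversals. The complete proof is in Appendix A.2. ∎

## 6 Complementary results

### 6.1 Large rewards with general noise and costs

The next theorem contains [6, Theorem 3] as a special case. It does not require regular noise.

**Theorem 4 (Discrimination for large rewards).** *Suppose that the triples $(d_i,C_i,\sigma_i)$ of groups $i=1,\dots,n$ are strictly increasing in lexicographic order. Let $P_i=p_1+\dots+p_i$ and $P_0=0$. Along any equilibria with $S\to\infty$,*
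$$\bar x_i\to x_i^\infty:=\min\left\{1,\frac{(\alpha-P_{i-1})_+}{p_i}\right\}.$$
*If $P_{j-1}<\alpha<P_j$, then $\theta^{\rm un}\sim(d_jS/C_j)^{1/d_j}$. If all exponents are equal, then $\bar m_i/\theta^{\rm un}\to x_i^\infty$ for every $\alpha$.*

The proof is in Appendix A.3.

### 6.2 Location of the transitions

**Proposition 2 (Critical reward and critical cost gap).** *Consider the Gaussian model.*

1. *If $C_H\le C_L$, then $S^*(\alpha)\sim C_H\sigma_L^2\log(1/\alpha)$ as $\alpha\to0$.*
2. *Fix $\alpha,\sigma_H,\sigma_L,C_L$. For large $S$, there is $C^*(S)$ such that $L$ is underrepresented if $C_H<C^*(S)$ and $H$ is underrepresented if $C_H>C^*(S)$. It satisfies*
$$\frac{C^*(S)}{C_L}-1\sim(\sigma_L-\sigma_H)\sqrt{\frac{2C_L\log S}{S}}.$$
*At $C_H=C^*(S)$ there is a continuum of equilibria, some with $\bar x_H<\bar x_L$ and some with $\bar x_H>\bar x_L$.*

The proof is in Appendix A.4.

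## 7 Concluding discussion

At every reward, the direction of discrimination is determined by the position of $\alpha$ relative to the cutoff (3). In the Gaussian model, raising the reward can change this direction four times and no more. Our analysis has two main limitations.

*Non-Gaussian noise.* Outside the Gaussian model, we place the noise directly on the score. A Bayesian posterior under non-Gaussian measurement error need not have this form. The count of reversals is proved only for the Gaussian model.

*Effort and quality.* Our results at finite rewards concern selection rates. We do not rank average efforts, or the quality of the selection with and without demographic parity, at intermediate rewards.

## A Missing proofs

### A.1 Proof of Lemma 3

**The dropout threshold.** For the normalized group, $v(y)=s\phi(y)-y$ and $v'(y)=-1-sy\phi(y)$. If $s\le s_0$, then $v$ is strictly decreasing. If $s>s_0$, then $v$ decreases, increases and decreases, with turning points $\zeta_1<-1<\zeta_2$.

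The payoff then has two local maxima $y_1<\zeta_1$ and $y_2>\zeta_2$ when $v(\zeta_1)<\theta<v(\zeta_2)$, and a single one otherwise. The payoff difference $\int_{y_1}^{y_2}(v(y)-\theta)\,dy$ is positive at the left end of this range and negative at the right end. Its derivative in $\theta$ is $y_1-y_2<0$. So it has a unique zero $t(s)$, and $t,z_1,z_2$ are analytic by the implicit function theorem.

**Parametrization.** Let $m_i=t+z_i=s\phi(z_i)$ be the two efforts, and let $D_i=1+m_iz_i=-v'(z_i)>0$. Put
$$A=\frac{m_1+m_2}2,\quad h=\frac{m_2-m_1}2,\quad u=\frac12\log\frac{m_2}{m_1},\quad T=\tanh u=\frac hA,\quad k=\frac uT.$$
From $2u=(z_1^2-z_2^2)/2$ and $z_2-z_1=2h$, we obtain
$$z_1=-u/h-h,\qquad z_2=-u/h+h,\qquad t=A+u/h.$$
Indifference between the two efforts reads
$$s\big(\Phi(z_2)-\Phi(z_1)\big)=(m_2^2-m_1^2)/2=2Ah.\tag{4}$$

Dots denote derivatives in $\tau=\log s$. When we differentiate (4), the terms in $\dot z_i$ cancel and leave $\dot t=A$, a formula also used in [6]. Differentiating $t+z_i=s\phi(z_i)$ then gives
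$$\dot z_1=-h/D_1<0,\qquad \dot z_2=h/D_2>0.\tag{5}$$
Since $\dot t=A$, we have $w=A/(t-A)=Ah/u$, and so $h^2=wuT$. Expanding $m_iz_i$ gives
$$D_1=B-u(w-1),\qquad D_2=B+u(w-1),\qquad B=1-k+wuT.\tag{6}$$

**Proof of part 2.** For $y=-u/h+hr$, we have $s\phi(y)=\sqrt{m_1m_2}\,e^{ur+h^2(1-r^2)/2}$. Also $A=\sqrt{m_1m_2}\cosh u$. Hence (4) becomes
$$\int_0^1\cosh(ur)\,e^{wuT(1-r^2)/2}\,dr=\cosh u.$$
The integrand equals $\cosh u$ at $r=1$, and its logarithmic derivative is $u(\tanh(ur)-wr\tanh u)$. If $w\le1$, this derivative is positive on $(0,1)$ by strict concavity of $\tanh$, and the integral is less than $\cosh u$. Therefore $w>1$.

By (5) and (6), $\dot A=A-E$, where $E=hu(w-1)/(D_1D_2)$. Differentiating $w=A/(t-A)$ gives
$$\frac{\dot w}{w}=1-\frac{(1+w)E}{A}=1-\frac{uT(w^2-1)}{D_1D_2}<1.\tag{7}$$
We also record that $2\dot u=h(-z_1/D_1-z_2/D_2)>0$, because $-z_1>|z_2|$ and $D_1<D_2$.

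**Proof of parts 1 and 4.** As $s\downarrow s_0$, both $\zeta_i$ tend to $-1$, so $t\to2$. The $z_i=s\phi(z_i)-t$ stay bounded, and any limit point solves $s_0\phi(y)-y=2$, whose only root is $-1$. Thus $z_i\to-1$, $m_i\to1$ and $w\to1$.

Now let $s\to\infty$. Since $\dot t/t>1/2$, we have $t\ge2\sqrt{s/s_0}$. Since $D_1>0$ and $z_1<-1$, we have $m_1<1$. Hence $z_1<1-2\sqrt{s/s_0}$, so $m_1=s\phi(z_1)\to0$ and $s\Phi(z_1)\to0$.

By (4), $m_2=O(\sqrt s)$, so $\phi(z_2)=m_2/s\to0$ and $z_2\to\infty$. The Gaussian tail bound gives $s(1-\Phi(z_2))\le m_2/z_2=o(\sqrt s)$. By (4) again, $m_2^2=2s+o(\sqrt s)$, that is, $m_2=\sqrt{2s}+o(1)$. Then $\phi(z_2)=m_2/s$ gives $z_2^2=\log s+O(1)$. Together with $t=m_i-z_i$ and (5), this proves parts 1 and 4. It also shows that $w=A/(t-A)\to1$.

**Proof of part 3.** It remains to show that $w$ has no local minimum. By (6) and (7),
$$\dot w=\frac{wuT}{D_1D_2}\,N(u,w),\qquad N(u,w)=2w-(1+\gamma(u))\,w^2-Q(u),$$
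where $\gamma=k-uT$ and $Q=(k-1)\big(1-k(k-1)/u^2\big)$. Differentiation gives
$$-\gamma'\sinh^2u=u(1+T^2)-T,$$
$$Q'\sinh^2u=\frac{\sinh u\cosh u}{u^2}+\frac1u-5\coth u+u(3\coth^2u-1).$$
Setting $x=2u$, we obtain
$$16u^2\sinh^4u\,\cosh^2u\cdot\partial_uN=(w^2-1)\,Y(x)-V(x),\tag{8}$$
where
$$\begin{aligned}Y(x)&=x^2(\cosh x-1)(x\cosh x-\sinh x),\\ V(x)&=2\sinh^3x+2x\sinh^2x-x^2(4\cosh x+6)\sinh x+x^3(4\cosh x+2).\end{aligned}$$

Both functions are odd and are $O(x^7)$ at $0$. For odd $j\ge7$, their coefficients of $x^j/j!$ are
$$\begin{aligned}Y_j&=j(j-1)\big[(j-4)2^{j-4}-(j-3)\big]>0,\\ V_j&=\tfrac12(3^j-3)-j(j-2)2^{j-1}+j(j-1)(4j-14).\end{aligned}$$
In particular, $V_7=-560$, $V_9=-4704$, $V_{11}=-9504$ and $V_{13}=217360$. For odd $j\ge13$,
$$V_{j+2}-9V_j\ge j(5j-26)2^{j-1}-36j^3>0,$$
because $5j-26\ge3j$ and $2^{j-1}>12j$. For the same $j$,
$$\frac{Y_{j+2}}{Y_j}\le\frac{(j+2)(j+1)}{j(j-1)}\cdot\frac{4(j-2)}{j-5}\le\frac{210}{156}\cdot\frac{11}{2}<8.$$
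So $V_j/Y_j$ is negative for $j\le11$, and from $j=13$ on it is positive and increases to infinity.

It follows that, for any $\nu>0$, the coefficients $V_j-\nu Y_j$ are negative below some index $J$ and nonnegative from $J$ on. Hence $x^{-J}(V-\nu Y)$ is strictly increasing on $(0,\infty)$, and
$$V(x)\ge\nu Y(x)\ \Longrightarrow\ V(x')>\nu Y(x')\quad\text{for all }x'>x.\tag{9}$$

Suppose that $w$ has a local minimum at $\tau_b$. It is strict, since $w$ is analytic and nonconstant. Since $w>1$ and $w(s_0+)=1$, there is a local maximum at some $\tau_a<\tau_b$ with $w_a>w_b$. Since $\dot u>0$, we have $x_a<x_b$, and at any critical point of $w$ the sign of $\ddot w$ is that of $\partial_uN$. By (8),
$$V(x_a)\ge(w_a^2-1)Y(x_a),\qquad V(x_b)\le(w_b^2-1)Y(x_b)<(w_a^2-1)Y(x_b).$$
This contradicts (9) with $\nu=w_a^2-1$. ∎

### A.2 Proof of Theorem 3

**Reduction.** Let $z=\Phi^{-1}(\alpha)$, and let $\psi(s)$ be the demographic parity threshold of the normalized group. It equals $t(s)$ if $s>s_0$ and $z\in[z_1(s),z_2(s)]$. Otherwise $z$ is the unique optimal margin at $\psi(s)$, and $\psi(s)=v(z)$. By Lemma 3(1), there is therefore $s_z\ge s_0$ such that
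$$\psi(s)=\begin{cases}s\phi(z)-z,&s\le s_z,\\ t(s),&s>s_z.\end{cases}\tag{10}$$
The function $\psi$ is continuous and strictly increasing.

Rescaling effort by $\sigma_G$ gives $\theta^{\rm dp}_G(\alpha)=\sigma_G\,\psi\big(S/(C_G\sigma_G^2)\big)$. Put
$$s=\frac{S}{C_L\sigma_L^2},\qquad R=\frac{\sigma_L}{\sigma_H}>1,\qquad\kappa=R^2\frac{C_L}{C_H},\qquad\Gamma(s)=\psi(\kappa s)-R\,\psi(s).$$
By Theorem 1, $H$ is underrepresented exactly when $\Gamma<0$, and $L$ exactly when $\Gamma>0$.

Let $\tau=\log s$ and $\tau_z=\log s_z$, and regard $w$ as a function of $\tau$. On the region where $\psi>0$, the elasticity $e=\mathrm d\log\psi/\mathrm d\tau$ equals
$$e_0=\frac{s\phi(z)}{s\phi(z)-z}\quad(\tau<\tau_z),\qquad e_1=\frac{w}{1+w}\in\left(\tfrac12,1\right)\quad(\tau>\tau_z).$$
If $z<0$, then $\psi>0$ everywhere and $e_0$ strictly increases from $0$. If $z\ge0$, then $e_0\ge1$ and $e_0$ is nonincreasing.

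When $\kappa>1$, set $\lambda=\log\kappa$ and $\beta=(\log R)/\lambda$. Where $\psi(s)\le0$, we then have $\psi(\kappa s)>\psi(s)\ge R\psi(s)$, so $\Gamma>0$. Where $\psi(s)>0$, the sign of $\Gamma$ is that of
$$K(\tau)=\int_\tau^{\tau+\lambda}\big(e(r)-\beta\big)\,dr.$$
The function $K$ is continuous, and $K'(\tau)=e(\tau+\lambda)-e(\tau)$ except possibly at $\tau_z-\lambda$ and $\tau_z$.

**Proof of part 1.** Here $\kappa\ge R^2$, so $0<\beta\le1/2$. If $z\ge0$, then $e>\beta$, and $\Gamma>0$ for all $s$.

If $z<0$, there is $\hat\tau$ such that $e-\beta$ is negative before $\hat\tau$ and positive after it. So $K$ is negative up to $\hat\tau-\lambda$, strictly increasing on $[\hat\tau-\lambda,\hat\tau]$, and positive from $\hat\tau$ on. Its unique zero defines $S^*(\alpha)$.

**Proof of part 2.** Since $\Gamma$ is continuous, it suffices to show that its zero set has at most four connected components.

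If $\kappa\le1$, then $\Gamma<0$ wherever $\psi(s)>0$. Wherever $\psi(s)\le0$, formula (10) and $t>0$ give $\Gamma=(R-1)z-(R-\kappa)\phi(z)s$. So there is at most one zero.

Let $\kappa>1$. On $(\tau_z,\infty)$, $K'$ has the sign of $w(\tau+\lambda)-w(\tau)$. By Lemma 3(3), this difference is positive while both points precede the peak of $w$, strictly decreasing while they straddle it, and negative afterwards. So $K$ has at most two monotone pieces on $[\tau_z,\infty)$.

Now consider $\tau<\tau_z$. If $z\ge0$, then $K'\le0$ there. If $z<0$, then $K'>0$ for $\tau<\tau_z-\lambda$. For $\tau_z-\lambda<\tau<\tau_z$, comparing the odds $e/(1-e)$ shows that $K'$ has the sign of
$$\log w(\tau+\lambda)-\tau-\log\frac{\phi(z)}{|z|},$$
which is strictly decreasing by Lemma 3(2). So $K$ has at most two monotone pieces before $\tau_z$.

In total, $K$ has at most four monotone pieces, and its zero set on each is connected or empty.

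**Proof of part 3.** Choose $\bar s>s_0$ before the peak of $w$ and so close to $s_0$ that $z_2(\bar s)<0$. Set $z=z_2(\bar s)$ and $\alpha=\Phi(z)<1/2$, so that $s_z=\bar s$. At $\tau_z$ the elasticity jumps down, since
$$e_0(\tau_z)=\frac{t+z_2}{t}>\frac{t+(z_1+z_2)/2}{t}=e_1(\tau_z).$$
We can therefore choose $\beta$ with
$$\tfrac12<e_1(\tau_z)<\beta<\min\{e_0(\tau_z),\,\max e_1\}.$$
Then $e-\beta$ has signs $-,+,-,+,-$ on five successive open intervals. These lie at very negative $\tau$ (where $e\to0$), just before $\tau_z$, just after $\tau_z$, near the peak of $w$, and at very large $\tau$ (where $e\to1/2$).

Take $\lambda>0$ smaller than the length of each interval. Then $K$ takes the same five signs in the same order. These values of $\lambda$ and $\beta$ are realized by $\sigma_L/\sigma_H=\exp(\beta\lambda)>1$ and $C_H/C_L=\exp((2\beta-1)\lambda)>1$. ∎

### A.3 Proof of Theorem 4

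**High and low responses.** At a best response of group $i$, the first-order condition gives
$$f(z)=\sigma_iC_im^{d_i-1}/S\le\sigma_id_i/M_i\to0.$$
Since $f$ is positive and continuous, $|z|\to\infty$ uniformly in $\theta$. Call a best response *high* if $z>0$ and *low* if $z<0$. Its selection probability is uniformly $1-o(1)$ in the first case and $o(1)$ in the second.

If group $i$ has a high response, then $\theta<M_i$. If it has a low response, its optimal payoff is $o(S)$, which forces $\theta\ge(1-o(1))M_i$. Indeed, if $\theta\le rM_i$ for a fixed $r\in(0,1)$, then the effort $r'M_i$ with $r<r'<1$ earns at least $S(1-(r')^{d_i}-o(1))$.

**Ordering of the groups.** Let $i<j$. We claim that, for large $S$, there is no threshold at which $i$ has a low response and $j$ has a high one. If $(d_i,C_i)\ne(d_j,C_j)$, this follows from the previous paragraph, since $\liminf M_i/M_j>1$.

Otherwise the costs coincide and $\sigma_i<\sigma_j$. Suppose $m<\theta<m'$ are best responses of $i$ and $j$ respectively. Then
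$$u_i(m;\theta)\ge u_i(m';\theta)>u_j(m';\theta)\ge u_j(m;\theta)>u_i(m;\theta),$$
which is impossible.

Consequently, in every limit point $x$ of the equilibrium rate vectors, $x_j>0$ implies $x_i=1$ for all $i<j$. Together with $\sum_ip_ix_i=\alpha$, this gives $x=x^\infty$. If $P_{j-1}<\alpha<P_j$, then group $j$ plays both high and low responses for large $S$, so $\theta^{\rm un}\sim M_j$.

**Efforts.** Let all exponents equal $d$. Since $0<\alpha<1$, both kinds of responses are played for large $S$, so $\theta^{\rm un}$ is of order $S^{1/d}$.

A low response satisfies $c_i(m)\le SF(z)=o(S)$, so $m=o(\theta^{\rm un})$. For fixed $\delta>0$, lowering an effort $m\ge(1+2\delta)\theta^{\rm un}$ to $(1+\delta)\theta^{\rm un}$ saves at least a constant multiple of $S$ and loses only $o(S)$ in expected reward. So every high response satisfies $m\sim\theta^{\rm un}$. Averaging gives $\bar m_i/\theta^{\rm un}-\bar x_i\to0$. ∎

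### A.4 Proof of Proposition 2

Let $\theta^{\rm d}_G=\sigma_G\,t\big(S/(C_G\sigma_G^2)\big)$ be the dropout threshold of group $G$. By Lemma 3(4),
$$\theta^{\rm d}_G=\sqrt{2S/C_G}-\sigma_G\sqrt{\log S}+o(1),\tag{11}$$
uniformly for $C_G$ in a compact subset of $(0,\infty)$.

**Proof of part 1.** Let $z=\Phi^{-1}(\alpha)\to-\infty$, so that $z^2\sim2\log(1/\alpha)$. Fix $r>\sigma_H/\sigma_L$ and take $S=r^2C_H\sigma_L^2z^2/2$. Then $\theta^{\rm d}_H\sim r\sigma_L|z|$. The lower optimal margin of $H$ at this threshold is asymptotic to $-r(\sigma_L/\sigma_H)|z|$, so it is eventually below $z$. Hence $\theta^{\rm dp}_H=\theta^{\rm d}_H$.

If $r<1$, then eventually $\theta^{\rm dp}_H<\sigma_L|z|\le\theta_L^{\rm dp}$, where the last inequality holds because efforts are nonnegative. So $S<S^*(\alpha)$.

If $r>1$, then by (10), $\theta^{\rm dp}_L$ equals either $\sigma_L|z|+o(1)$ or $\theta^{\rm d}_L$. The first is eventually below $\theta_H^{\rm d}$. So is the second, because $w>1$ gives $t(\kappa s)>\sqrt\kappa\,t(s)\ge R\,t(s)$. So $S>S^*(\alpha)$. Letting $r\to1$ proves the claim.

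**Proof of part 2.** By (10), $\theta^{\rm dp}_H$ is continuous and strictly decreasing in $C_H$. For fixed $r>0$, take
$$C_H=C_L\left(1+r(\sigma_L-\sigma_H)\sqrt{\frac{2C_L\log S}{S}}\right).$$
For large $S$, both parity thresholds are dropout thresholds, and (11) gives
$$\theta_H^{\rm dp}-\theta_L^{\rm dp}=(1-r)(\sigma_L-\sigma_H)\sqrt{\log S}+o(1).$$
Taking $r$ on either side of $1$ and applying Theorem 1 gives the existence of $C^*(S)$ and its asymptotics.

At $C_H=C^*(S)$, we have $\theta^{\rm d}_H=\theta^{\rm d}_L=\theta^{\rm un}$. By Lemma 3(1), for large $S$, $\alpha$ is interior to both $X_H(\theta^{\rm un})$ and $X_L(\theta^{\rm un})$. By Theorem 1, every pair $(\bar x_H,\bar x_L)$ near $(\alpha,\alpha)$ with $p_H\bar x_H+p_L\bar x_L=\alpha$ arises in an equilibrium. ∎
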